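\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\operatorname{id}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{question}[definition]{Question}
\newtheorem{example}[definition]{Example}

\title{Finite order actions on alternating knots and the number of flypes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\tau$ be a symmetry of order $n$ of a prime alternating link with $c\geq 3$ crossings. We give a formula for the least number of flypes needed to realize $\tau$. It shows that one flype suffices when $n$ is odd, that $\lfloor 2c/3\rfloor-2$ suffice when $n=2$, and that $\lfloor (4c+n-4)/(3n)\rfloor$ suffice for all other even $n$. For each $n$ the bound is attained by infinitely many knots. Thus Boyle's single flype theorem, proved for odd prime orders, holds for exactly the odd orders. For composite alternating knots the bounds for even $n$ remain true, and the sharp bound for odd $n$ is two.
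\end{abstract}
\maketitle

\section{Introduction}
A \emph{symmetry} of a link $L\subset S^3$ is a finite order homeomorphism of the pair $(S^3,L)$. It may reverse the orientation of $S^3$ or of $L$. When $L$ is prime and alternating, Menasco and Thistlethwaite \cite{MT} showed that every symmetry $\tau$ is isotopic through maps of pairs to a sequence of flypes on a reduced alternating diagram, followed by an isomorphism of diagrams. The \emph{flype length} $\ell(\tau)$ is the least number of flypes in such a sequence, taken over all reduced alternating diagrams. Boyle \cite[Theorem 1.2]{B1} proved that $\ell(\tau)\leq 1$ if $L$ is a prime alternating knot and the order of $\tau$ is an odd prime.

\begin{question}
For which orders does a single flype always suffice, and how many flypes are needed for the other orders?
\end{question}

Our main result answers both parts. For $n\geq 2$ and $c\geq 3$, put
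\[
\beta(n,c)=\begin{cases}
1 & \text{if $n$ is odd,}\\[2pt]
\lfloor 2c/3\rfloor-2 & \text{if $n=2$,}\\[2pt]
\left\lfloor \dfrac{4c+n-4}{3n}\right\rfloor & \text{if $n\geq 4$ is even.}
\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $\tau$ be a symmetry of order $n\geq2$ of a prime alternating link with crossing number $c\geq 3$. Then $\ell(\tau)\leq\beta(n,c)$. For every $n\geq 2$, infinitely many hyperbolic alternating knots have a symmetry of order $n$ for which equality holds.
\end{theorem}

We deduce this from an exact formula for $\ell(\tau)$, given in Theorem \ref{thm:formula}. The following consequences describe the reach of a single flype.

\begin{corollary}\label{cor:odd}
Every symmetry of order $n$ of every prime alternating knot has flype length at most one if and only if $n$ is odd. Moreover, every group of odd order acting faithfully on a hyperbolic alternating link is cyclic, and so is generated up to isotopy by a single flype.
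\end{corollary}

\begin{corollary}\label{cor:free}
Let $\tau$ be a symmetry of even order $n$ of a prime alternating link. If $\tau^{n/2}$ has no fixed point or reverses the orientation of $S^3$, then $\ell(\tau)\leq 1$.
\end{corollary}

For knots we can also remove the hypothesis of primeness.

\begin{theorem}\label{thm:composite}
Let $\tau$ be a symmetry of order $n\geq 2$ of any non-trivial alternating knot $K$ with crossing number $c$.
\begin{enumerate}
\item If $n$ is even, then $\ell(\tau)\leq\beta(n,c)$.
\item If $n$ is odd, then $\ell(\tau)\leq 2$, and $\ell(\tau)\leq1$ unless $K$ is a connected sum of $n$ copies of one knot. The value $2$ occurs for every odd $n\geq 3$.
\end{enumerate}
\end{theorem}

For composite links, by contrast, the flype length is unbounded for each odd $n\geq3$. See Example \ref{ex:keys}.

Several earlier papers treat particular kinds of symmetry. Costa and Quach Hongler showed that a rotation of order at least $3$ of a prime alternating knot needs no flypes \cite{CH1}, and that a free period of order at least $3$ needs flypes in only one twisted band \cite{CH2}. Boyle \cite{B2} described the orientation preserving involutions of prime alternating links by nested replacements in symmetric diagrams. Symmetries which cannot be seen in an alternating diagram are studied in \cite{EQW} and \cite{Lis}, and Haider and Tsvietkova \cite{HT} bound the number of flypes between two diagrams by $2c^2$. We know of no earlier computation of a flype length greater than one. Our main tool is the canonical decomposition of a diagram, due to Bonahon and Siebenmann \cite{BS} and Quach Hongler and Weber \cite{QW}. The use of a fixed point in its tree follows \cite{CH1,EQW}.

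All links below are non-split and all diagrams are reduced and alternating. We work in the piecewise linear category, and smooth models are understood to be triangulated.

\subsection{Organization}
Section \ref{sec:flypes} computes the number of flypes needed for a given map between diagrams. Sections \ref{sec:prime} and \ref{sec:composite} prove the upper bounds for prime links and for composite knots. The examples in Section \ref{sec:examples} show that the bounds are sharp.

\section{Compositions of Flypes}\label{sec:flypes}
As in \cite{MT}, a diagram $D\subset S^2\subset S^3$ determines a link $\lambda(D)$ which agrees with $D$ outside small \emph{crossing balls} and passes over and under along their boundaries. A \emph{map} $D\to D'$ is a homeomorphism $(S^3,\lambda(D))\to(S^3,\lambda(D'))$, and $\simeq$ denotes isotopy through maps.

\begin{definition}
A map is \emph{flat} if it preserves $S^2$ and carries crossing balls to crossing balls. It may exchange the sides of $S^2$, and it may have degree $-1$.
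\end{definition}

The sphere $S^2$, the crossing balls and the link divide $S^3$ into the cells of a regular cell complex. By coning cell by cell, we may isotope a flat map until it is simplicial on the derived subdivision. In this form a flat map $D\to D$ has finite order.

\begin{definition}
Suppose that $D$ is a closed chain consisting of a crossing $x$ and tangles $T_1$ and $T_2$, each joined to the next by two parallel strands. Enclose the chain in a solid torus $S^1\times D^2$ with core in $S^2$. The associated \emph{flype} is the map $(\theta,z)\mapsto(\theta,e^{i\varphi(\theta)}z)$, damped to the identity outside the solid torus. Here $\varphi=0$ along $T_2$, $\varphi=\pm\pi$ along $T_1$, $\varphi$ is monotone on the two intervals in between, and the sign is chosen to untwist $x$.
\end{definition}

A flype removes $x$ and creates a crossing at the other end of $T_1$. If $T_1$ or $T_2$ has no crossings, it is isotopic to a flat map. The conjugate of a flype by a flat map is a flype, so the flat factors in any composition can be collected into one.

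\begin{definition}
For a map $f$, let $|f|$ be the least $r$ such that $f\simeq g\circ s_r\circ\dots\circ s_1$ with $g$ flat and each $s_i$ a flype. The \emph{flype length} $\ell(\tau)$ of a symmetry of $L$ is the minimum of $|h\tau h^{-1}|$ over all diagrams $D$ and all homeomorphisms $h\colon(S^3,L)\to(S^3,\lambda(D))$.
\end{definition}

As in \cite{B1}, a \emph{single flype} means a map with $|f|\leq 1$.

\begin{theorem}[{\cite[Main Theorem]{MT}}]\label{thm:mt}
Every map between reduced alternating diagrams of prime links is isotopic to a composition of flypes and flat maps.
\end{theorem}

The case of degree $-1$ follows from that of degree $1$ by composing with the reflection in $S^2$. Every flype of the standard diagram of the torus link $T(2,c)$ is isotopic to a flat map, so all symmetries of this link have flype length $0$. Every other prime alternating link is hyperbolic \cite{M}.

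The next lemma is a classical argument of Borel.

\begin{lemma}\label{lem:borel}
Let $L$ be a hyperbolic link or a composite knot. Let $f$ and $g$ be symmetries of degree $1$ which induce the same outer automorphism of $\pi=\pi_1(S^3\setminus L)$. If $f$ has a fixed point in $S^3\setminus L$, then so does $g$. If $f=\id$, then $g=\id$.
\end{lemma}
\begin{proof}
The universal cover of $S^3\setminus L$ is $\R^3$, and $\pi$ has trivial center and contains $\Z^2$. Choose a lift $\tilde f$ with a fixed point, and a lift $\tilde g$ inducing the same automorphism of the deck group. If $f^N=g^N=\id$, then $\tilde f^N=\id$. So $\tilde g^N$ is a central deck transformation, and $\tilde g^N=\id$.

By Smith's theorem \cite{S}, a non-trivial periodic homeomorphism of $S^3$ of degree $1$ has fixed set empty or a circle. Applying this to $\R^3\cup\{\infty\}$, either $\tilde g=\id$ or its fixed set is a line. This proves the first claim. If $f=\id$, then $\tilde g$ commutes with $\pi$. Since $\pi$ cannot act freely and properly on a line, $\tilde g=\id$.
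\end{proof}

For the rest of this section, all links are hyperbolic. Consider disjoint circles in $S^2$, each crossing $D$ at four points. Collapsing each boundary circle of a complementary region to a point gives a $4$-valent graph in a sphere. Its vertices are crossings and collapsed circles. We call the latter \emph{holes}, and we call both kinds \emph{sites}. The region is a \emph{ring} if the graph is a closed chain of at least three sites, each joined to the next by two parallel edges. It is a \emph{jewel} if the graph is a Conway polyhedron which is indecomposable under tangle sum. A jewel has at least six sites. Rings are called twisted band diagrams in \cite{QW}.

\begin{theorem}[{\cite[Theorems 1 and 2]{QW}}]\label{thm:qw}
Up to isotopy respecting $D$, there is a unique family of circles such that every region is a ring or a jewel, and any two rings which share a circle run through it in perpendicular directions. If both tangles of a flype contain crossings, then $x$ is a site of a ring, and each tangle consists of consecutive sites of this ring together with the contents of their holes.
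\end{theorem}

The condition on directions expresses the minimality of the family in \cite{QW}. Since $T(2,c)$ is excluded, every ring has a hole.

Cap off these circles to obtain disjoint spheres, each meeting $S^2$ in its \emph{equator}. We triangulate each sphere as an octahedron whose equatorial vertices are its four points on the link. The spheres cut $S^3$ into \emph{blocks}, which we again call rings and jewels. The blocks are the vertices of a tree $\mathcal T$ whose edges are the spheres.

\begin{definition}
The \emph{ports} of a block are the points of the link on its boundary and, for a jewel, also the four ends of each crossing. A point on a sphere counts as two ports, one for each adjacent block. In a ring with $k$ holes, the link consists of the long sides of $k$ twisted rectangles whose short sides are arcs of the equators. These rectangles are the \emph{gaps}. The \emph{weight} $w_D(\gamma)$ of a gap $\gamma$ is its number of crossings.
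\end{definition}

Inside a crossing ball we take the rectangle to be a cone from the center, so that flat maps respect it. Because $D$ alternates, all half twists in one ring have the same handedness.

\begin{definition}
A \emph{block map} is a map which carries rings to rings, jewels to jewels and gaps to gaps, is simplicial on the octahedra, and is flat on each jewel. Its \emph{symbol} is the induced bijection of ports together with its degree. We use the same terms for maps between single blocks.
\end{definition}

\begin{lemma}\label{lem:exists}
Every map is isotopic to a block map. A flat map is isotopic to a block map preserving all weights. A flype is isotopic to a block map which either preserves all weights or transfers one unit of weight between two gaps of one ring. Every such transfer out of a gap of positive weight is realized by a flype.
\end{lemma}
\begin{proof}
The claim for flat maps follows from the uniqueness in Theorem \ref{thm:qw}. A flype which is not isotopic to a flat map takes place in a ring. It moves the contents of each hole rigidly and carries gaps to gaps. It deletes a half twist from the gap containing $x$ and inserts one in the gap at the other end of $T_1$. The images of the circles satisfy the conditions of Theorem \ref{thm:qw}, so they are the circles of the new diagram. We may take $x$ to be any crossing of the ring and let $T_1$ end in any gap. The first claim now follows from Theorem \ref{thm:mt}.
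\end{proof}

We use the following model for a ring $M$ with $k$ holes and $a$ crossings. It spreads the twisting evenly, as in the usual picture of the symmetries of a Montesinos link. Let
\[
V=(\R\times D^2)\big/\big((t+k,z)\sim(t,(-1)^az)\big),\qquad D^2\subset\mathbb C.
\]
Embed $V$ in $S^3$ as an unknotted solid torus, so that the band $\{z\in[-\frac14,\frac14]\}$ has $a$ half twists of the same handedness as those of $M$. For $j\in\Z/k$ let $Q_j$ be the solid octahedron with vertices $(j\pm\frac14,\pm\frac14)$ and $(j,\pm\frac i4)$. We identify $M$ with the closure of $S^3\setminus\bigcup Q_j$, the gaps being the remaining pieces of the band. Let $G$ be the finite group acting on $V$ generated by
\[
(t,z)\mapsto(t+1,z),\qquad (t,z)\mapsto(t,-z),\qquad (t,z)\mapsto(-t,\bar z),
\]
and, if $a=0$, also by $(t,z)\mapsto(t,\bar z)$.

\begin{lemma}\label{lem:ring}
A block map between rings preserves the number $a$ of crossings. Its action on ports is determined by the image of one port. If $a>0$, its degree is $1$ or $-1$ according as the two rings have the same or opposite handedness. The group $G$ acts on $M$ by block maps, and every block map $M\to M$ has the symbol of an element of $G$.
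\end{lemma}
\begin{proof}
By coning over the $Q_j$, a block map extends to a homeomorphism of $S^3$ carrying closed band to closed band. The core of the band has linking number $\pm a$ with its boundary, the sign being the handedness. This proves the first and third claims. From a port we may travel along a long side of a gap, along a short side, or along the other adjacent arc of the equator. These three moves commute with block maps and connect all the ports, which proves the second claim.

In the coordinates $(t,\arg z)$ on $\partial V$, the first three generators are affine with linear part $\pm I$. So they preserve the linear foliation of $\partial V$ by meridians of the complementary solid torus. When $a=0$ the leaves are the circles with $z$ constant, and the fourth generator also preserves this foliation. Coning each leaf extends the action of $G$ over the complementary solid torus. Finally, the elements of degree $1$ act transitively on the ports, and $G$ contains an element of degree $-1$ when $a=0$. So every possible symbol occurs in $G$.
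\end{proof}

\begin{lemma}\label{lem:symbol}
Block maps have the following properties.
\begin{enumerate}
\item Two block maps with the same symbol agree on the spheres and are isotopic relative to them.
\item If a block map $D\to D$ of degree $1$ fixes the four ports of some block on some sphere, then it fixes all ports.
\item Every block map $D\to D$ has the same symbol as a block map of finite order.
\item A block map between two rings which preserves weights is isotopic, relative to the boundary, to a flat block map.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) It suffices to consider a block map $f\colon M\to M$ of degree $1$ fixing every port. It is the identity on $\partial M$, since it is simplicial there. If $M$ is a jewel, then $f$ preserves every cell with its orientation, and the Alexander trick isotopes it to the identity cell by cell. If $M$ is a ring, then $f$ preserves each gap and fixes its short sides, so we may isotope it to be the identity on the gaps. It preserves the two sides of each gap. Cutting $M$ along the gaps gives a solid torus on whose boundary $f$ is the identity. Such a homeomorphism of a solid torus is isotopic to the identity relative to the boundary.

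(2) All ports of the given block are fixed. For a ring this is Lemma \ref{lem:ring}. For a jewel it holds because an automorphism of a connected plane graph which fixes the four edge ends at one vertex is trivial. The hypothesis now holds for each adjacent block, and we continue through $\mathcal T$.

(3) Let $M,fM,\dots,f^{m-1}M$ be an orbit of blocks. The map $f^m|_M$ has the same symbol as a finite order block map $g$ of $M$. For a jewel we take $g$ flat and simplicial, and for a ring we take $g\in G$. Redefine $f$ on $f^{m-1}M$ to be $g\circ f^{1-m}$. This changes neither the symbol nor the values on the spheres. Doing so for every orbit gives a map of finite order.

(4) Since $f$ preserves weights, some homeomorphism between the two planar regions matches their chains of sites and agrees with $f$ at one port. It extends to the blocks in two ways, one preserving and one exchanging the sides of $S^2$. If $a>0$, then one extension carries link to link, because the half twists in each ring all have the same handedness. If $a=0$, then both do, and we take the one with the degree of $f$. By Lemma \ref{lem:ring} this flat map has the symbol of $f$, so (1) applies.
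\end{proof}

\begin{proposition}\label{prop:distance}
Isotopic block maps have the same symbol. Thus every map $f\colon D\to D'$ induces well defined bijections of blocks and of gaps. Moreover,
\[
|f|=\frac12\sum_{\gamma}\big|w_D(\gamma)-w_{D'}(f\gamma)\big|,
\]
where the sum runs over the gaps of $D$. If $f$ is a block map, then it is isotopic relative to the spheres to a composition of $|f|$ flypes and a flat map.
\end{proposition}
\begin{proof}
Suppose that a block map is isotopic to the identity. By Lemma \ref{lem:symbol}(1) and (3), it has the symbol of a finite order block map which is isotopic to the identity. That map is the identity by Lemma \ref{lem:borel}. This proves the first claim.

Let $r$ be the right hand side of the formula. The bijection of gaps can be computed from any factorization of $f$, and each flype transfers at most one unit of weight. Hence $|f|\geq r$. Conversely, $w_D$ and $w_{D'}\circ f$ have the same sum on each ring. By Lemma \ref{lem:exists}, some composition $s$ of $r$ flypes converts the first function into the second. Then $f\circ s^{-1}$ preserves weights, and Lemma \ref{lem:symbol}(4) makes it flat, one ring at a time.
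\end{proof}

\section{Actions on Prime Links}\label{sec:prime}
Let $L=\lambda(D)$ be hyperbolic with $c$ crossings, and let $\Sym(L)$ be the group of isotopy classes of maps $D\to D$. By Proposition \ref{prop:distance} this group acts on $\mathcal T$, on the ports and on the gaps. Let $\tau$ be a symmetry of order $n$. By Lemma \ref{lem:borel}, its class in $\Sym(L)$ also has order $n$.

\begin{definition}
Let $M$ be a ring with $a$ crossings, and let $\tau^m$ be the first positive power of $\tau$ which preserves $M$. We say that $M$ is \emph{obstructed} for $\tau$ if $a$ is not divisible by the length of the shortest cycle of $\tau^m$ on the gaps of $M$.
\end{definition}

An obstructed ring has $a>0$ and $\tau^m\neq1$. In particular, an involution preserves each of its obstructed rings.

\begin{theorem}\label{thm:formula}
The flype length $\ell(\tau)$ equals the number of $\tau$-orbits of obstructed rings.
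\end{theorem}
\begin{proof}
Call a function $w$ from the gaps of $D$ to $\Z_{\geq0}$ \emph{admissible} if it has the same sum as $w_D$ on every ring. By Lemma \ref{lem:exists}, the admissible functions are exactly the functions $w_{D'}\circ h$ for maps $h\colon D\to D'$. Proposition \ref{prop:distance} gives
\[
\ell(\tau)=\min_{w\text{ admissible}}\ \frac12\sum_\gamma|w(\gamma)-w(\tau\gamma)|.
\]
Each orbit of rings contributes a non-negative integer, and the contributions can be minimized independently.

Take $M$, $a$ and $m$ as in the definition. Let $\gamma$ be a gap of $M$ in a shortest cycle of $\tau^m$, of length $p$. The map $\tau^m$ acts on the cyclically ordered gaps as a rotation or a reflection, so $p$ divides the length of every cycle. A contribution of $0$ requires $w$ to be invariant, and hence requires $p\mid a$.

Now write $a=pq+u$ with $0\leq u<p$. Put $w(\tau^i\gamma)=q+1$ for $0\leq i<mu$ and $w(\tau^i\gamma)=q$ for $mu\leq i<mp$. Put $w=0$ on all other gaps in this orbit of rings. Each of the $m$ rings then has total weight $a$. The contribution is $0$ if $u=0$ and $1$ otherwise.
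\end{proof}

It remains to locate and count the obstructed rings. When $a>0$, the stabilizer of $Q_0$ in $G$ has three non-trivial elements,
\[
(t,z)\mapsto(t,-z),\qquad (t,z)\mapsto(-t,\bar z),\qquad (t,z)\mapsto(-t,-\bar z).
\]
They act on $Q_0$ as half turns whose axes run along the band, across the band, and perpendicular to the band. We call the hole \emph{longitudinal}, \emph{lateral} or \emph{vertical} accordingly.

\begin{lemma}\label{lem:types}
Suppose that $g\neq1$ in $\Sym(L)$ preserves a ring $M$ with $k$ holes and $a>0$ crossings, and that $g$ fixes a hole $e$ of $M$.
\begin{enumerate}
\item The element $g$ has order $2$ and degree $1$, and $e$ is of one of the three types above.
\item The ring $M$ is obstructed for $g$ if and only if $k$ is even, $a$ is odd and $e$ is not longitudinal. In that case $g$ fixes exactly two holes of $M$, one lateral and one vertical.
\item Suppose that the block on the other side of $e$ is also a ring with a crossing. Then $e$ is either vertical for both rings, or lateral for one and longitudinal for the other.
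\end{enumerate}
\end{lemma}
\begin{proof}
Take $e=Q_0$. By Lemma \ref{lem:ring}, $g$ has degree $1$ and acts on $M$ as an element of the stabilizer of $Q_0$. By Lemma \ref{lem:symbol}(2), this element is non-trivial and $g^2=1$.

If $e$ is longitudinal or $k$ is odd, then $g$ preserves a gap and $M$ is not obstructed. Otherwise all cycles of gaps have length $2$, so $M$ is obstructed exactly when $a$ is odd. The only other fixed hole is then $Q_{k/2}$. There the map $(t,z)\mapsto(-t,\pm\bar z)$ reads
\[
(k/2+t,z)\mapsto(-k/2-t,\pm\bar z)\sim(k/2-t,\pm(-1)^a\bar z),
\]
so for odd $a$ the two holes have different types. Part (3) holds because adjacent rings have perpendicular directions.
\end{proof}

Let $o$ be the center of the tree $\mathcal T$. It is a vertex or the midpoint of an edge, and $\Sym(L)$ fixes it.

\begin{lemma}\label{lem:center}
If a ring $M\neq o$ is obstructed for $\tau$, then $n$ is even, the orbit of $M$ has $n/2$ elements, and $M$ is obstructed for $\tau^{n/2}$. Moreover, $\tau^{n/2}$ fixes a hole of $M$.
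\end{lemma}
\begin{proof}
The first power $\tau^m$ preserving $M$ is non-trivial. It fixes the path from $M$ to $o$, and hence a hole of $M$. By Lemma \ref{lem:types}(1) it has order $2$, so $m=n/2$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\iota\in\Sym(L)$ have order $2$ and preserve a block $M_0$. For an edge $e$ of $\mathcal T$, let $M_e$ be the endpoint farther from $M_0$. Let $c(e)$ be the number of crossings beyond $e$, and $b(e)$ the number of rings beyond $e$ which are obstructed for $\iota$. Then $\sigma(e)=2c(e)-3b(e)$ satisfies
\[
\sigma(e)\geq\begin{cases}
4&\text{if $M_e$ is not an obstructed ring,}\\
3&\text{if $M_e$ is obstructed and $e$ is vertical for $M_e$,}\\
2&\text{in all cases.}
\end{cases}
\]
\end{lemma}
\begin{proof}
We induct from the leaves of $\mathcal T$. Suppose that $M_e$ is not an obstructed ring. It has at least two sites other than $e$. Each crossing among them contributes $2$ to $\sigma(e)$, and each hole contributes at least $2$ by induction. So $\sigma(e)\geq4$.

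Suppose that $M_e$ is obstructed. Then $\iota$ preserves $M_e$ and $M_0$, so it fixes $e$. Let $e'$ be the second fixed hole given by Lemma \ref{lem:types}(2). The ring $M_e$ itself contributes $2a-3\geq-1$, so $\sigma(e)\geq\sigma(e')-1$. If $e$ is vertical, then $e'$ is lateral for $M_e$. By Lemma \ref{lem:types}(2) and (3), $M_{e'}$ is not obstructed, and $\sigma(e')\geq4$. If $e$ is lateral, then $e'$ is vertical, and $\sigma(e')\geq3$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
We may assume that $L$ is hyperbolic. If $n$ is odd, then by Lemma \ref{lem:center} only $o$ can be an obstructed ring. So $\ell(\tau)\leq1$ by Theorem \ref{thm:formula}.

Let $n=2$, so that $\ell(\tau)$ is the number of obstructed rings. We must show that $2c-3\ell(\tau)\geq6$. This is clear if there is no obstructed ring. Otherwise apply Lemma \ref{lem:count} with $M_0$ an obstructed ring, which gives
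\[
2c-3\ell(\tau)\geq-1+\sum_{e\text{ a hole of }M_0}\sigma(e).
\]
If $\tau$ fixes a hole of $M_0$, then it fixes a lateral one, with $\sigma\geq4$, and a vertical one, with $\sigma\geq3$. If not, then $M_0$ has at least two holes and no neighbor of $M_0$ is obstructed, so the sum is at least $8$. The inequality follows in both cases.

Let $n=2m\geq4$ and $\iota=\tau^m$. By Lemma \ref{lem:center}, each orbit of obstructed rings other than $\{o\}$ consists of $m$ rings obstructed for $\iota$. If $o$ is not an obstructed ring for $\tau$, then $3m\,\ell(\tau)\leq3\ell(\iota)\leq2c-6$, which is stronger than required. Suppose that $o$ is an obstructed ring for $\tau$. Then it contains a crossing. By Lemma \ref{lem:types}(1), the stabilizer in $\langle\tau\rangle$ of each of its holes has order at most $2$, so it has at least $m$ holes. Summing Lemma \ref{lem:count} over the holes of $M_0=o$ gives
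\[
2(c-1)-3m(\ell(\tau)-1)\geq2m.
\]
This says that $\ell(\tau)\leq(4c+n-4)/(3n)$.
\end{proof}

The cases of equality are constructed in Examples \ref{ex:two} and \ref{ex:even}.

\begin{proof}[Proof of Corollary \ref{cor:odd}]
The first statement follows from Theorem \ref{thm:main}, since $\beta(n,c)\to\infty$ with $c$ when $n$ is even. A group $H$ of odd order embeds in $\Sym(L)$ by Lemma \ref{lem:borel}. It preserves a block $M$, namely $o$ or an endpoint of the edge containing $o$. By Lemma \ref{lem:symbol}(1) and (2), it acts faithfully on the ports of $M$. If $M$ is a jewel, then $H$ is a group of odd order acting faithfully on a $2$-sphere. If $M$ is a ring, then $H$ embeds in $G$, which maps to a dihedral group with kernel a $2$-group. In both cases $H$ is cyclic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:free}]
If $\ell(\tau)\geq2$, then $L$ is hyperbolic and some ring $M\neq o$ is obstructed. By Lemmas \ref{lem:center} and \ref{lem:types}(1), $\tau^{n/2}$ has degree $1$, and a finite order block map representing it acts on one of the spheres as a half turn with fixed points off $L$. By Lemma \ref{lem:borel}, $\tau^{n/2}$ also has a fixed point.
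\end{proof}

\section{Actions on Composite Knots}\label{sec:composite}
Let $K$ be a composite alternating knot with a symmetry $\tau$ of order $n$. Every diagram of $K$ is a connected sum of diagrams of its prime factors \cite{M}. These diagrams are minimal \cite[Corollary 5.10]{Lic}, so their crossing numbers add up to $c$. Two diagrams can be summed along given oriented edges in two flat ways, which differ by a half turn of one summand about the strand. Exactly one of the two sums alternates.

We use the following standard facts about finite group actions; see \cite[Chapter 10]{K} and \cite{BLP,MS}.
\begin{itemize}
\item A finite group of symmetries of a non-trivial knot acts faithfully on the knot.
\item Isotopic symmetries of a hyperbolic knot are conjugate. A symmetry of a torus knot is conjugate to an element of its circle action or to its standard strong inversion. A symmetry of the unknot is conjugate to an orthogonal map preserving a great circle.
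\item The outer piece of the torus decomposition of the exterior of $K$ is $P\times S^1$, where $P$ is a disk with one puncture for each prime factor and the fibers are meridians. This piece and its fibration can be chosen invariant under $\tau$.
\end{itemize}
Thus $\tau$ acts on $P$ as a rotation of order $n$, or else $n=2$ and $\tau$ acts as a reflection.

A \emph{bead} in a diagram is a ball which meets $S^2$ in a disk and whose boundary meets the knot in two points. Its \emph{full twist} is the map, supported in a collar of its boundary, which turns it through $2\pi$ about the strand.

\begin{lemma}\label{lem:bead}
Let $B$ be a bead on an edge ending at a crossing $x$ outside $B$. Up to a flat map, sliding $B$ through $x$ while turning it through $\pi$ about the strand, in either sense, is a flype. Consequently the full twist $f$ of $B$ satisfies $|f^{\pm1}|\leq2$.
\end{lemma}
\begin{proof}
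Let $T_1$ consist of $B$ and a crossing-free arc of the other strand at $x$. When the contents of $B$ are ignored, the associated flype leaves the diagram unchanged up to planar isotopy. Its effect is to carry $B$ through $x$ and turn it over. The arc can be taken on the left or on the right of $B$. The crossing $x$ is a right-handed half twist of the resulting chain for one choice and a left-handed one for the other, so the two flypes turn $B$ in opposite senses. They produce the same diagram. One followed by the inverse of the other slides $B$ forward and back while turning it through $\pm2\pi$.
\end{proof}

Suppose first that $\tau$ rotates $P$. At most one puncture is invariant, and the others are permuted freely. Choose an arc in $P/\tau$, with ends on the outer boundary, which separates the images of the free punctures from the center. It lifts to $n$ annuli in $P\times S^1$, which extend to the boundaries of $n$ disjoint balls permuted cyclically by $\tau$. Let $J$ be the knot tied in one of these balls. Replacing their contents by unknotted arcs gives a prime or trivial knot $K_0$, with a symmetry $\tau_0$ of order $n$ acting freely on $K_0$. The balls can be shrunk and slid equivariantly along $K_0$. So we recover $\tau$ up to conjugacy by tying $J$ and its images along any orbit of $\tau_0$.

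\begin{proposition}\label{prop:rotation}
If $K_0$ is hyperbolic, then $\ell(\tau)\leq\ell(\tau_0)$. If $K_0$ is a non-trivial torus knot, then $\ell(\tau)\leq1$. If $K_0$ is trivial, then $\ell(\tau)\leq2$.
\end{proposition}
\begin{proof}
Let $K_0$ be hyperbolic. After conjugation, $\tau_0$ is a finite order block map of a diagram $D_0$ with $|\tau_0|=\ell(\tau_0)$. If $D_0$ has no spheres, then $\tau_0$ is flat, and tying diagrams of $J$ along an orbit of points on edges makes $\tau$ flat. Otherwise, thicken the spheres to product collars on which all block maps act as products, and hence flatly. Tie a diagram of $J$ into one strand of a collar so that the result alternates, and transport it by the powers of $\tau_0$. By Proposition \ref{prop:distance}, $\tau_0$ is isotopic relative to the collars to a composition of $\ell(\tau_0)$ flypes and a flat map. These moves preserve alternation, so every transported copy is also tied in alternately. The same composition represents $\tau$ on the resulting diagram.

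Let $K_0=T(2,a)$. Regard it as the boundary of the band in the model ring with $k=n$, each $Q_j$ containing a crossing-free tangle. The circle action is translation in $t$, with period $2n$, so $\tau_0$ is a translation lying in $G$. Distribute the $a$ half twists among the gaps as in the proof of Theorem \ref{thm:formula}. After at most one flype the weights are preserved, and Lemma \ref{lem:symbol}(4), whose proof concerns only the ring, makes the remaining map flat. We tie in $J$ as before.

Let $K_0$ be trivial. Near $K_0$ we have $\tau_0(\theta,z)=(\theta+\alpha,Az)$, where $\alpha$ has order $n$ modulo $2\pi$ and $A\in O(2)$. If $A$ is a reflection, choose $S^2$ to contain $K_0$ and the direction reversed by $A$. Then $\tau_0$ is flat and preserves the sides of $S^2$. The images of a diagram of $J$ fit together alternately, and $\ell(\tau)=0$.

Otherwise $A=e^{2\pi iq/n}$ with $0\leq q<n$. Conjugating by a map $(\theta,z)\mapsto(\theta,e^{i\psi(\theta)}z)$, we can replace $A$ by $e^{i\varphi(\theta)}$, for any continuous real function $\varphi$ whose sum over each orbit is $2\pi q$. Take $\varphi$ to be $2\pi$ times the indicator function of an arc of length $2\pi q/n$, convolved with a narrow bump function. Tie identical diagrams of $J$ along an orbit avoiding the ends of this arc. Then $\tau$ is isotopic to the full twist of a bead containing $q$ consecutive copies of $J$, followed by the flat rotation through $\alpha$. Lemma \ref{lem:bead} gives $\ell(\tau)\leq2$.
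\end{proof}

\begin{proposition}\label{prop:reflection}
If $\tau$ acts on $P$ as a reflection, then $\ell(\tau)\leq2c/3-2$.
\end{proposition}
\begin{proof}
Choose disjoint invariant arcs in $P$, each crossing the mirror once, which separate the invariant punctures from one another and from the set of exchanged punctures. They express $(K,\tau)$ as a chain of knots with involutions $(K_1,\tau_1),\dots,(K_r,\tau_r)$. Consecutive members are summed along invariant balls about fixed points on the knots. Each $K_i$ is prime, except that $K_1$ may be an unknot with two exchanged summands tied in it. Let $c_i$ be the crossing number of $K_i$. Near a fixed point on $K$, the map $\tau$ is a half turn, the map $-I$, or a reflection.

\emph{The exchanged summands.} The involution of the underlying unknot is $(\theta,z)\mapsto(-\theta,Az)$, where $Az$ is $\bar z$, $-z$ or $z$ in the three cases. In the first two cases it is flat and exchanges the sides of $S^2=\{z\text{ real}\}$. So a diagram of one summand and its image fit together alternately, and $\tau_1$ is flat. In the third case there are no prime members of the chain, since the fixed sphere would split such a knot into two mirror images. Hence $K=K_1$. Conjugating by a half turn of one summand converts $\tau$ into the flat map with $Az=-z$, composed with a full twist. So $\ell(\tau)\leq2\leq2c/3-2$, as $c\geq6$. We may now assume that $\tau$ is not a reflection.

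\emph{The prime members.} If $K_i$ is a torus knot, we may take $\tau_i$ flat. If $K_i$ is hyperbolic, take the diagram from the proof of Theorem \ref{thm:formula}, with collars as above, and take $\tau_i$ to be a finite order block map. The weights are invariant on each invariant unobstructed ring, so by Lemma \ref{lem:symbol}(4) we may choose $\tau_i$ flat there. An obstructed ring has no invariant gap, so it contains no fixed point of $\tau_i$ on $K_i$. The flypes of Proposition \ref{prop:distance} all take place in obstructed rings. Thus for every $i$, the map $\tau_i$ is flat near its two fixed points on $K_i$. Relative to neighborhoods of these points, it is isotopic to a composition of at most $2c_i/3-2$ flypes and a flat map.

\emph{The junctions.} We show that each of the $r-1$ sums costs at most two more flypes. A fixed point on $K_i$ lies either on an edge or at the middle of a strand at a crossing. In the second case $\tau_i$ fixes the vertical diameter of the crossing ball. So if the local model is $-I$, all the fixed points lie on edges. Since $-I$ commutes with rotations about the strand, we can then form the alternating sum at no cost.

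Suppose that the local model is a half turn. At a fixed point on an edge, alternation forces the axis to lie in $S^2$. At a crossing the axis is vertical. There, let $h$ slide a small invariant ball onto an adjacent edge while turning it through $\pm\pi/2$, so that its axis comes to lie in $S^2$. We have
\[
h\tau_ih^{-1}=h\,(\tau_ih\tau_i)^{-1}\circ\tau_i .
\]
The map $\tau_ih\tau_i$ is the opposite screw motion. So $h(\tau_ih\tau_i)^{-1}$ slides the ball through the crossing while turning it through $\pm\pi$. By Lemma \ref{lem:bead}, replacing $\tau_i$ by $h\tau_ih^{-1}$ costs one flype.

Both axes at a junction now lie in $S^2$, so the equivariant sum is one of the two flat sums. If at least one of the two points came from a crossing, the two signs of $\pm\pi/2$ give the two flat sums. We choose the alternating one, and the cost is at most two. If both points were on edges and the sum does not alternate, we conjugate by a half turn of one side about the strand. Since $\tau$ conjugates this turn to its inverse, the effect is to compose with a full twist. This again costs two flypes.

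Each of these flypes extends to the whole diagram, carrying the beads which contain the rest of the chain. After all of them are performed, the remaining map is isotopic to one which is flat on every member of the chain, and hence flat. Therefore
\[
\ell(\tau)\leq\sum_{i=1}^r\Big(\frac{2c_i}{3}-2\Big)+2(r-1)=\frac{2c}{3}-2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:composite}]
By Theorem \ref{thm:main} and Proposition \ref{prop:reflection}, we may assume that $K$ is composite and that $\tau$ rotates $P$. We apply Proposition \ref{prop:rotation}. If $K_0$ is hyperbolic, then $\ell(\tau)\leq\beta(n,c)$, since $\beta$ is non-decreasing in $c$. Otherwise $\ell(\tau)\leq2$. For even $n$ this suffices, because $c\geq3n$ gives $\beta(n,c)\geq2$. For odd $n$, the value $2$ is possible only if $K_0$ is trivial, and then $K$ is a sum of $n$ copies of $J$. Example \ref{ex:sum} shows that this value occurs.
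\end{proof}

\section{Examples}\label{sec:examples}
For $d\geq2$, let $R_d$ be the alternating rational tangle with $d$ crossings and fraction $F_d/F_{d+1}$, where $F_1=F_2=1$ are the first Fibonacci numbers. Thus $R_2=1/2$ and $R_{d+1}=1/(1+R_d)$. It consists of $d-2$ successive rings with $(k,a)=(2,1)$, followed by one ring with $(k,a)=(1,2)$. We always insert it into a hole so that its first ring is perpendicular to the surrounding ring and the diagram alternates.

Each of the three half turns of the boundary of $R_d$ extends over $R_d$ as a block map. Indeed, it extends over the first ring as an element of $G$. When $k=2$ this element acts on the other hole as one of the three half turns, and we continue inward. By Lemma \ref{lem:types}, the types of the holes through which we enter successive rings repeat in the cyclic order lateral, vertical, longitudinal. A ring with $(k,a)=(2,1)$ is obstructed in the first two cases, and the last ring is never obstructed. So if the first hole is lateral, then $R_d$ contains exactly $\lceil2(d-2)/3\rceil$ obstructed rings.

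By Lemmas \ref{lem:symbol}(3) and \ref{lem:borel}, the block maps in the next two examples are isotopic to symmetries whose orders are their orders in $\Sym(L)$.

\begin{example}\label{ex:two}
For $c\geq4$, insert $R_{c-2}$ into a ring with $(k,a)=(1,2)$. The result is the two-bridge link with Conway notation $2\,1\cdots1\,2$ and $c$ crossings. Its determinant is $F_{c+1}$, so it is a knot unless $c\equiv2\pmod3$. The map $(t,z)\mapsto(t,-z)$ of the outer ring extends to an involution $\tau$ for which the first hole of $R_{c-2}$ is lateral. By Theorem \ref{thm:formula},
\[
\ell(\tau)=\lceil2(c-4)/3\rceil=\beta(2,c).
\]
For instance, $6_3$ has an involution of flype length $2$.
\end{example}

\begin{example}\label{ex:even}
For $m\geq2$, take a ring with $(k,a)=(m,1)$ and insert $R_d$ into every hole. The resulting link has $c=md+1$ crossings. When $3\mid d$, the number $F_d$ is even, so $R_d$ connects its ends as the $0$ tangle does, and the link is a knot.

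The element $(t,z)\mapsto(t+1,z)$ of $G$ has order $2m$, and its $m$th power is $(t,z)\mapsto(t,-z)$. On each hole it agrees, up to one of the three half turns, with the identification of consecutive copies of $R_d$. So it extends to a block map $\tau$, which has order $2m$ by Lemma \ref{lem:types}(1). The central ring is obstructed, since its $m$ gaps form one cycle. The first power of $\tau$ preserving a copy of $R_d$ is $\tau^m$, for which the first hole of that copy is lateral. Hence
\[
\ell(\tau)=1+\lceil2(d-2)/3\rceil=\lfloor(2d+1)/3\rfloor=\beta(2m,c).
\]
If $m$ is odd, then $\tau^2$ has order $m$ and the central ring is obstructed for it, so $\ell(\tau^2)=1$. Together with Example \ref{ex:two}, this completes the proof of Theorem \ref{thm:main}. For $d=3$ and $m=2,3$ we obtain symmetries of flype length $2$, of order $4$ on $7_7$ and of order $6$ on $10_{75}$.
\end{example}

For the last two examples we need to know how a flype acts on a composite diagram. The prime summands are the $2$-connected components of the Tait graph. A component which does not contain the edge $x$ contains at most one of its two ends, so it lies entirely in $T_1$ or entirely in $T_2$. Thus the flype induces a flype on the summand containing $x$ and a flat map on each other summand. It also preserves the cyclic order in which the link passes through the crossings other than $x$.

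\begin{example}\label{ex:sum}
Let $n\geq3$ be odd. Scalar multiplication by $e^{2\pi i/n}$ acts freely on $S^3\subset\mathbb C^2$ and preserves a great circle. Tying $8_{18}$ along an orbit in this circle gives a fixed point free symmetry $\tau$ of the sum $K$ of $n$ copies of $8_{18}$. We claim that $\ell(\tau)=2$.

Suppose instead that $\tau\simeq f=g\circ s$ on a diagram $D$ of $K$, with $g$ flat and $s$ a flype. The standard diagram of $8_{18}$ is a jewel without holes. By Theorems \ref{thm:mt} and \ref{thm:qw}, every prime summand of $D$ is this diagram, and each of its flypes has a crossing-free tangle. Number the summands $D_i$, $i\in\Z/n$, so that $x$ lies in $D_1$ and $f$ induces maps $f_i\colon D_i\to D_{i+1}$. Each $f_i$ is isotopic to a flat map.

The group of $D_1$ is obtained from the group of $K$ by killing the commutator subgroups of the other summands. Since $f^n\simeq\id$, the map $f_n\circ\dots\circ f_1$ induces an inner automorphism of this quotient. By Lemma \ref{lem:borel}, its flat representative is the identity. We may therefore use the $f_i$ to identify the edge sets of all the $D_i$.

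For $j\neq i$, let $p(i,j)$ be the edge of $D_i$ along which $K$ passes through the crossings of $D_j$. Since $s$ preserves the order of the crossings other than $x$, we have $p(i+1,j+1)=p(i,j)$ whenever $i\neq1$. Applying this $n-1$ times gives $p(2,j+1)=p(1,j)$. So $s$ moves no summand to a different edge of $D_1$.

One of the two tangles of $s$ contains no crossing of $D_1$. Any summand in that tangle would be moved through $x$ to a different edge. Hence that tangle has no crossings at all, and $\tau$ is isotopic to a flat map, which we may take of finite order. By Lemma \ref{lem:borel} its order is odd. It therefore preserves each side of $S^2$ and fixes the cone point of that side. By Lemma \ref{lem:borel} again, $\tau$ has a fixed point, which is a contradiction.
\end{example}

\begin{example}\label{ex:keys}
Let $n\geq3$, and let $L$ consist of an unknot and $r$ of its meridians, with $n$ trefoils tied into each meridian. Let $\tau$ be the rotation of order $n$ about the unknot. We claim that $\ell(\tau)\geq r$.

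Each meridian runs through $n+1$ prime summands, namely one Hopf link and $n$ trefoils. If fewer than $r$ flypes realize $\tau$, then for some meridian no flype removes a crossing of these summands. The composition then permutes the passages of that meridian through their crossings. It preserves the cyclic order, and it preserves the pair of passages belonging to the Hopf link, so this permutation has order at most $2$. But it permutes the $n\geq 3$ trefoils cyclically, which is a contradiction. Thus for composite links there is no bound on $\ell(\tau)$ in terms of $n$ alone, even when $n$ is odd.
\end{example}

\end{document}
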